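\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Non-transversal intersections of the Clifford torus]
{Symmetric products, Hofer energy and non-transversal intersections of the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite sets which occur as the intersection of the
Clifford torus in $\CP^n$ with a Hamiltonian deformation of itself,
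together with the energy that each of them requires. No transversality
is assumed. Normalize the symplectic form so that discs of Maslov index
two have area one. Then a set of $m$ points occurs if and only if
$m\geq 2$, and the infimum of the Hofer norms of the Hamiltonian
diffeomorphisms which produce it is exactly $\lfloor n/m\rfloor$. In
particular, when transversality is dropped from Cho's theorem, the
optimal bound changes from $2^n$ to $2$ in every dimension. This was
previously known only for $n\leq 2$.

We also prove the same formula for monotone products of projective
spaces.
\end{abstract}
\maketitle

\section{Introduction}

Floer \cite{F1} introduced his homology theory in order to estimate the
number of points in which a Lagrangian submanifold meets its image
under a Hamiltonian diffeomorphism $\phi$. For the Clifford torus
$T^n\subset\CP^n$ the theory was worked out by Cho \cite{C1}, who
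deduced that $T^n\cap\phi(T^n)$ has at least $2^n$ points if the
intersection is transversal. A small perfect Morse function shows that
this is optimal. Without transversality, Cho's theorem says only that
the intersection is not empty, as was also shown by Biran, Entov and
Polterovich \cite{BEP}.

In the non-transversal case, the Arnold conjecture and the theorems of
Floer \cite{F2} and Hofer \cite{H} for weakly exact Lagrangians suggest
the cup-length bound $n+1$. Let us scale the symplectic form so that
discs of Maslov index two have area one. The bound $n+1$ is known when
the Hofer norm $\|\phi\|$ is less than one (Liu \cite{L}, Gong
\cite{G1}). For arbitrary $\phi$, Gong \cite{G1} proved that there are
at least two points. Recently, following Jiao's example \cite{J} of a
Hamiltonian diffeomorphism of $S^2\times S^2$ with two fixed points,
Gong \cite{G2} constructed deformations with exactly two intersection
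points in $\CP^2$ and in $S^2\times S^2$. For $n\geq3$, these results
leave the minimal number anywhere between $2$ and $n+1$, and they do
not tell how it depends on $\|\phi\|$.

In this paper, we answer both questions in all dimensions. We prove
(Theorem \ref{main}) that a finite set $Z\subset T^n$ has the form
$T^n\cap\phi(T^n)$ if and only if $\#Z\geq2$, and that in this case
\begin{equation}\label{formula}
\inf\big\{\,\|\phi\| \;:\; T^n\cap\phi(T^n)=Z\,\big\}
=\Big\lfloor \frac{n}{\#Z}\Big\rfloor .
\end{equation}
Thus, for every positive integer $k$,
$$\min_{\|\phi\|<k}\#\big(T^n\cap\phi(T^n)\big)
=\max\Big\{2,\Big\lceil\frac{n+1}{k}\Big\rceil\Big\}.$$
So two points are possible for every $n$, and the energy threshold in
the cup-length estimate is optimal for every $n\geq2$.

The lower bound in (\ref{formula}) follows quickly from the
Ljusternik--Schnirelman inequality of \cite{G1}. Our main task is to
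construct examples, and this involves two problems.

The first is to make the actions of different intersection points agree
modulo the periods. By the lower bound, a small perturbation cannot do
this. We need a long deformation which creates no new intersections and
wastes no energy. We obtain it by viewing $\CP^n$ as the $n$-th
symmetric product of a sphere, and $T^n$ as the product of $n$ parallel
circles. This point of view comes from the theory of Lagrangian links
\cite{MS,CHMSS,PS}. We shear the circles so that each of them may cross
the original circles below it, but never those above it. As a result,
we can prescribe the actions arbitrarily, as long as consecutive ones
differ by less than one (Theorem \ref{actions}).

The second problem is to merge points of equal action. For critical
points of a function, this goes back to Takens \cite{T}, and Gong
\cite{G2} merges pairs of saddles along level arcs. Jiao and Yuan
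\cite{JY} showed how to merge fixed points of a Hamiltonian
diffeomorphism whose actions agree and whose indices lie in a suitable
range. We prove a Lagrangian counterpart of their result, and we show
that it costs arbitrarily little energy (Theorem \ref{merge}). In
\cite{JY} the actions are matched by means of a sphere of small positive area
and Chern number zero. There is no such class in a monotone manifold,
which is why the first problem needs a different solution here.

The same arguments apply to monotone products of projective spaces
(Theorem \ref{products}). We do not know whether (\ref{formula}) holds
for the monotone fibers of other toric Fano manifolds.

\section{The Clifford torus and the index of a strip}\label{sec:prelim}

In this section, we fix our conventions. Let $\omega$ be the
Fubini--Study form on $\CP^n$ for which a line has area $n+1$, and let
$$T^n=\{[z_0:\cdots:z_n] : |z_0|=\cdots=|z_n|\}.$$
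The group $\pi_2(\CP^n,T^n)$ is generated by the classes
$\beta_0,\dots,\beta_n$ of the discs $[1:\cdots:z:\cdots:1]$, each of
area $1$ and Maslov index $2$ (see \cite{C1}). Hence the area of any
disc with boundary on $T^n$ is the sum of its intersection numbers with
the $n+1$ coordinate hyperplanes.

Let $(M,\omega)$ be a closed symplectic manifold. We define Hamiltonian
vector fields by $\iota_{X_H}\omega=-dH$ and write $\phi_H^t$ for the
flow. A cotangent bundle carries the form $\sum dx_i\wedge d\xi_i$, so
that the flow of a function $f(x)$ on the base is
$(x,\xi)\mapsto(x,\xi+t\,df_x)$. We write $\Gamma_f$ for the graph of
$df$. The {\bf Hofer norm} is
$$\|\phi\|=\inf\Big\{\int_0^1(\max H_t-\min H_t)\,dt \;:\;
\phi_H^1=\phi\Big\}.$$
For Hamiltonian isotopic Lagrangian submanifolds, put
$d(L,L')=\inf\{\|\phi\|:\phi(L)=L'\}$. If $\psi,\psi'$ are Hamiltonian
and $\psi(L)=L$, then
\begin{equation}\label{cost}
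d(L,\psi'\psi(L'))\leq d(L,L')+\|\psi'\|.
\end{equation}
Indeed, $\psi\phi(L)=\psi\phi\psi^{-1}(L)$, and the norm is invariant
under conjugation. Note that $\|\psi\|$ does not appear in
(\ref{cost}).

\begin{definition}
Let $p,q$ be transversal intersection points of Lagrangian submanifolds
$L,L'$. A {\bf strip} from $p$ to $q$ is a piecewise smooth map
$w:[0,1]^2\to M$ with $w(s,0)\in L$, $w(s,1)\in L'$, $w(0,t)=p$ and
$w(1,t)=q$. We denote its area by $\omega(w)$ and its Maslov--Viterbo
index \cite{V} by $\mu(w)$.
\end{definition}

We use the following standard properties.
\begin{itemize}
\item[(M1)] Area and index are invariant under homotopy of strips. The
index is also constant when $L'$ and $w$ are deformed together, as long
as the ends remain transversal intersections.
\item[(M2)] Attaching a disc of class $\beta\in\pi_2(M,L)$ adds
$\omega(\beta)$ to the area and $\mu(\beta)$ to the index.
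\item[(M3)] If $L$ is the zero section, $L'=\Gamma_f$ and
$w(s,t)=(c(s),t\,df_{c(s)})$ for a path $c$ from $p$ to $q$, then
$\omega(w)=f(q)-f(p)$ and $\mu(w)=\ind q-\ind p$, where $\ind$ is the
Morse index.
\item[(M4)] If the path $T_{w(s,1)}L'$ is replaced by another path of
Lagrangian planes with the same ends, the index changes, up to sign, by
the Maslov index of the loop formed by the two paths.
\end{itemize}

\section{Spectral invariants and the lower bound}\label{sec:lower}

In this section, we recall what we need from Floer theory and deduce
the lower bound. No Floer theory is used in the constructions of the
later sections.

We use $\ZZ/2\ZZ$-coefficients and a Novikov variable $\tau$ of degree
$-2$. The torus $T^n$ is monotone with minimal Maslov number $2$, and
it is wide. That is, a perfect Morse function identifies its quantum
homology with $H_*(T^n)\otimes\Lambda$, where $\Lambda$ is the field of
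Laurent series in $\tau$. The quantum product $*$ is the intersection
product plus terms with positive powers of $\tau$. The standard basis
$\alpha_1,\dots,\alpha_n$ of $H_{n-1}(T^n)$ satisfies
\begin{equation}\label{clifford}
\alpha_i*\alpha_i=\tau\,[T^n].
\end{equation}
For these facts, see \cite{C1,C2,BC}.

To a non-zero quantum homology class $\alpha$ and a Hamiltonian $H$,
Leclercq and Zapolsky \cite{LZ} assign a real number $\ell(\alpha,H)$
with the following properties.
\begin{itemize}
\item[(S1)] $\ell(\alpha,H)$ is the action of a capped chord of $H$
with ends on $T^n$. Changing the capping changes the action by an
integer.
\item[(S2)] $\ell(\tau\alpha,H)=\ell(\alpha,H)-1$. Also,
$\ell(\alpha,0)=0$ if the lowest power of $\tau$ occurring in $\alpha$
is $\tau^0$.
\item[(S3)] $\int_0^1\min H_t\,dt\leq\ell(\alpha,H)-\ell(\alpha,0)
\leq\int_0^1\max H_t\,dt$.
\end{itemize}
We also need a special case of the Ljusternik--Schnirelman inequality I
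of Gong.

\begin{theorem}[Gong \cite{G1}]\label{LS}
Let $L$ be a closed, monotone, wide Lagrangian submanifold of dimension
$n$ with minimal Maslov number $2$, and suppose that
$L\cap\phi_H^1(L)$ is finite. Then
$\ell(\alpha'*\alpha,H)<\ell(\alpha,H)$ for every
$\alpha'\in H_{n-1}(L)$ and every quantum homology class $\alpha$ with
$\alpha'*\alpha\neq0$. $\Box$
\end{theorem}

\begin{prop}\label{lower}
If $T^n\cap\phi(T^n)$ consists of $m<\infty$ points, then $m\geq2$ and
$\|\phi\|\geq\lfloor n/m\rfloor$.
\end{prop}
\begin{remark}
The inequality $m\geq2$, and the fact that $\|\phi\|\geq1$ when
$m\leq n$, are proved in \cite{G1}. We use the same method.
\end{remark}
\begin{proof}
Let $\phi=\phi_H^1$. Put $\ell_0=\ell([T^n],H)$ and
$\ell_k=\ell(\alpha_k*\cdots*\alpha_1,H)$ for $1\leq k\leq n$. Theorem
\ref{LS} gives $\ell_0>\ell_1>\cdots>\ell_n$. By (S1), these numbers
lie in at most $m$ cosets of $\ZZ$. By (\ref{clifford}), (S2) and
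Theorem \ref{LS}, we have $\ell_0>\ell_1>\ell_0-1$. Hence $m\geq2$.

Among any $m+1$ consecutive $\ell_k$, two are congruent modulo $\ZZ$.
So $\ell_k-\ell_{k+m}\geq1$ whenever $k+m\leq n$, and therefore
$\ell_0-\ell_n\geq\lfloor n/m\rfloor$. On the other hand,
$\alpha_n*\cdots*\alpha_1$ is the point class plus terms with positive
powers of $\tau$. So (S2) and (S3) give
$\ell_0-\ell_n\leq\int_0^1(\max H_t-\min H_t)\,dt$.
\end{proof}

\section{The Clifford torus as a symmetric product}\label{sec:sym}

In this section, we describe a large neighborhood of $T^n$ in terms of
configurations of points on a sphere.

Fix $0<a<1$. Let $S$ be a two-sphere with an area form $\nu$. Let
$C_1,\dots,C_n$ be disjoint circles which cut $S$, in this order, into
a disc of area $1$, then $n-1$ annuli of area $a$, and then another
disc of area $1$. Let $\Conf(S)$ be the space of unordered $n$-tuples
of distinct points of $S$. The product form on $S^n$ descends to a
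symplectic form $\Omega$ on $\Conf(S)$. The configurations with one
point on each $C_i$ form a Lagrangian torus $\mathcal C$.

\begin{prop}\label{sym}
For every relatively compact open set $U\subset\Conf(S)$ containing
$\mathcal C$, there is a symplectic embedding
$(U,\Omega)\to(\CP^n,\omega)$ which maps $\mathcal C$ onto $T^n$.
\end{prop}
\begin{remark}
Tori of this kind are studied in \cite{MS,CHMSS,PS}, and their relation
to the Clifford torus is known from \cite{CHMSS}. For the smoothing of
$\Omega$ along the diagonal, compare Perutz \cite{P}. We give a direct
proof of the statement that we need.
\end{remark}
\begin{proof}
We construct two symplectic forms on $\CP^n$ for which $\mathcal C$ is
Lagrangian, and compare them by Moser's method.

Let $R$ be large. Identify $S$ with $\CC\cup\{\infty\}$, preserving
orientation, so that $C_i=\{|x|=R^i\}$. We represent $x\in\CC$ by the
linear form $X+xY$ and $\infty$ by $Y$. An unordered $n$-tuple is
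represented by the product $Q$ of its linear forms, up to scale. Write
$$Q=\sum_{k=0}^nR^{m_k}z_kX^{n-k}Y^k,\qquad
m_k=\sum_{i=n-k+1}^n i.$$
The coordinates $z_k$ identify $\Conf(S)$ with
$\CP^n\setminus\{\Delta=0\}$, where $\Delta$ is the discriminant of
$Q$, a polynomial of degree $2n-2$.

For $x_i=R^i\zeta_i$ with $|\zeta_i|=1$, we have $z_0=1$ and
\begin{equation}\label{tropical}
z_k=\zeta_n\zeta_{n-1}\cdots\zeta_{n-k+1}+O(R^{-1}),
\end{equation}
with the same estimate for derivatives in $\zeta$. The leading terms
parametrize $T^n$. So for large $R$ there is a diffeomorphism $\Xi$ of
$\CP^n$ with $\Xi(\mathcal C)=T^n$, which is $C^1$-close to the
identity and equal to the identity near the coordinate hyperplanes. We
fix $R$ so large that $\omega_0=\Xi^*\omega$ tames the standard complex
structure.

Let $b_i$ be the disc given by $|x_i|\leq R^i$ and $x_j=R^j$ for
$j\neq i$. The discs $b_1,\dots,b_n$ and a line generate
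$H_2(\CP^n,\mathcal C)$. By (\ref{tropical}), the winding number of
$z_k$ along $\partial b_i$ is $1$ if $k\geq n-i+1$, and $0$ otherwise.
Counting intersections with the coordinate hyperplanes, we get
$\omega_0(b_i)=i$.

Now we construct the second form. Normalize $dd^c$ so that
$dd^c\log|x|$ is the unit mass at $0\in\CC$. The total area of $S$ is
$A=2+(n-1)a$. Hence there is a smooth function $h$ on the space of
non-zero linear forms such that $h(\lambda v)=h(v)+A\log|\lambda|$ and
$dd^ch$ is the pull-back of $\nu$. Put $\eta=(1-a)/2>0$. For a product
$Q=v_1\cdots v_n$ of linear forms with $\Delta(Q)\neq0$, define
$$\Psi(Q)=\sum_{i=1}^nh(v_i)+\eta\log|\Delta(Q)|.$$
This does not depend on the factorization. Since $A+(2n-2)\eta=n+1$,
the difference $\rho=\Psi-(n+1)\log|z|$ is a smooth function on
$\Conf(S)$, and $\omega+dd^c\rho=\Omega$. The function
$\sum h(v_i)-A\log|z|$ is continuous on $S^n$, hence bounded. So $\rho$
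tends to $-\infty$ along $\{\Delta=0\}$.

Choose a smooth convex function $\theta:\RR\to\RR$ which is constant
near $-\infty$ and satisfies $\theta(t)=t$ for $t\geq\inf_U\rho$. Then
$0\leq\theta'\leq1$, so
$$\omega_1=\omega+dd^c\theta(\rho)
=(1-\theta'(\rho))\,\omega+\theta'(\rho)\,\Omega
+\theta''(\rho)\,d\rho\wedge d^c\rho$$
is a K\"ahler form on all of $\CP^n$. It is cohomologous to $\omega$
and equals $\Omega$ on $U$. On the disc $b_i$ it has a smooth potential
which agrees near the boundary with
$$\Psi=h(X+x_iY)+2\eta\sum_{j\neq i}\log|x_i-R^j|+\mathrm{const}.$$
By Stokes' theorem,
$$\omega_1(b_i)=\big(1+(i-1)a\big)+2\eta(i-1)=i.$$

Thus $\omega_0$ and $\omega_1$ vanish on $\mathcal C$ and define the
same class in $H^2(\CP^n,\mathcal C;\RR)$. Write
$\omega_1-\omega_0=d\lambda$, where $\lambda$ vanishes on
$T\mathcal C$. The forms $\omega_t=(1-t)\omega_0+t\omega_1$ tame the
complex structure, so they are symplectic. The vector field defined by
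$\iota_{V_t}\omega_t=-\lambda$ is tangent to $\mathcal C$, because
$\mathcal C$ is Lagrangian for $\omega_t$. Its time-one map $\Phi$
preserves $\mathcal C$ and satisfies $\Phi^*\omega_1=\omega_0$. The
restriction of $\Xi\circ\Phi^{-1}$ to $U$ is the required embedding.
\end{proof}

\section{Deformations with prescribed actions}\label{sec:flow}

In this section, we construct the long deformations. We start with an
autonomous flow under which only the critical points return to $T^n$.

\begin{prop}\label{flow}
For every $0<B<1$ there is a smooth function $F:\CP^n\to[0,n]$ with the
following properties.
\begin{enumerate}
\item In a Weinstein neighborhood of $T^n$, $F$ is the pull-back of a
Morse function $F_0$ on $T^n$. The function $F_0$ has $\binom nk$
critical points of index $k$, and its value at each of them is $k$.
\item If $x\in T^n$, $0<s\leq B$ and $\phi_F^s(x)\in T^n$, then $x$ is
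a critical point of $F_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $a$ with $B<a<1$. Choose a Morse function $u:\RR/\ZZ\to[0,1]$ with
exactly two critical points, of values $0$ and $1$, such that
\begin{equation}\label{slope}
Bu'<a .
\end{equation}
This is possible because $a/B>1$: we let $u$ increase along almost the
whole circle and then decrease steeply. Since
$\int\max(0,-Bu')\,dy=B<1$, there is a smooth function $b$ with
$b>\max(0,-Bu')$ and $\int b\,dy<1$.

In the cylinder $\RR/\ZZ\times\RR$ with the form $dy\wedge dP$,
consider the annulus and the circles
$$\mathcal A=\{a-b(y)<P<(n+1)a\},\qquad C_i=\{P=ia\}\quad(1\leq i\leq n).$$
The part of $\mathcal A$ below $C_1$ and the part above $C_n$ both have
area less than $1$. We attach a disc to each boundary circle and extend
the area form so that these two parts become discs of area $1$. This
gives a sphere $S$ as in section \ref{sec:sym}.

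Let $\sigma_s(y,P)=(y,P+su'(y))$ be the flow of $u(y)$. For
$0\leq s\leq B$, the choice of $b$ and (\ref{slope}) give
\begin{equation}\label{triangular}
\sigma_s(C_i)\subset\mathcal A\cap\{P<(i+1)a\}.
\end{equation}
On the configurations contained in $\mathcal A$, consider the function
$\sum_iu(y_i)$. Its flow applies $\sigma_s$ to all $n$ points, and
distinct points remain distinct. Thus for $0\leq s\leq B$ the torus
$\mathcal C$ sweeps out a compact set of such configurations. Multiply
$\sum_iu(y_i)$ by a compactly supported cut-off function with values in
$[0,1]$ which equals $1$ near this set. Apply Proposition \ref{sym} to
any $U$ containing the support, and extend by zero to $\CP^n$. This
defines $F$.

Property (1) holds in the coordinates $(y_i,P_i-ia)$, with
$F_0=\sum u(y_i)$. To prove (2), suppose that $x_i\in C_i$ and that
$\{\sigma_s(x_1),\dots,\sigma_s(x_n)\}\in\mathcal C$. Then
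$\sigma_s(x_i)\in C_{\pi(i)}$ for a permutation $\pi$. By
(\ref{triangular}), $\pi(i)\leq i$ for all $i$, so $\pi$ is the
identity. Hence $u'(y_i)=0$ for all $i$.
\end{proof}

\begin{theorem}\label{actions}
Let $0=c_0<c_1<\cdots<c_n$ satisfy $c_k-c_{k-1}<1$ for all $k$. Then
there is a Hamiltonian diffeomorphism $\phi$ with $\|\phi\|\leq c_n$
such that $\phi(T^n)$ meets $T^n$ transversally in $2^n$ points. These
points can be labeled by integers, with the label $k$ used $\binom nk$
times, so that from any point of label $k$ to any point of label $k'$
there is a strip $w$ with
$$\omega(w)=c_{k'}-c_k,\qquad\mu(w)=k'-k.$$
\end{theorem}
\begin{proof}
Choose a smooth function $g$ on $[0,n]$ with $g(k)=c_k$ and $0<g'<1$.
Take $F$ as in Proposition \ref{flow} for $B=\max g'$, and put
$G=g\circ F$ and $\phi=\phi_G^1$. Since $0\leq G\leq c_n$, we have
$\|\phi\|\leq c_n$. The flow is
$$\phi_G^t(x)=\phi_F^{\,tg'(F(x))}(x).$$
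So for $0<t\leq1$, the set $T^n\cap\phi_G^t(T^n)$ is the critical set
of $F_0$, whose points are fixed by the flow. Near each of them,
$\phi_G^t(T^n)$ is the graph of $t\,d(g\circ F_0)$. Hence the
intersection is transversal. We label the points by their Morse
indices.

Given two of these points, join them by a path $c$ in $T^n$ and put
$w(s,t)=\phi_G^t(c(s))$. Then
$\omega(w)=G(c(1))-G(c(0))=c_{k'}-c_k$. By (M1), the index does not
change when $G$ is replaced by $\delta G$ with $0<\delta\leq1$. For
small $\delta$, it equals $k'-k$ by (M3).
\end{proof}

\section{Collapsing a level arc}\label{sec:collapse}

In this section, we combine critical points which lie on an arc in a
level set. The idea is due to Takens \cite{T}. We need a version which
controls the position of the graph of the differential.

Let $V\subset\RR^n$ be open, with $n\geq2$, and let $K\subset V$ be a
compact line segment or a point. Let $f:V\to\RR$ be a smooth function
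which is constant on $K$ and has no critical points outside $K$. Put
\begin{equation}\label{W}
W=\{(x,t\,df_x):x\in K,\ 0\leq t\leq1\}\subset T^*V.
\end{equation}

\begin{lemma}\label{function}
Let $N$ be an open neighborhood of $W$ and let $\eps>0$. Then there are
a compact neighborhood $E\subset V$ of $K$ and a smooth function
$\tilde f$ on $V$ such that
\begin{enumerate}
\item $\tilde f$ has exactly one critical point, and it lies in $K$;
\item $\tilde f=f$ outside $E$, and $|\tilde f-f|<\eps$;
\item $(x,(1-t)df_x+t\,d\tilde f_x)\in N$ for all $x\in E$ and
$0\leq t\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $f=0$ on $K$. Choose a smooth proper function
$r:V\to[0,\infty)$ whose zero set is $K$. By Sard's theorem, the
restriction of $r$ to the hypersurface $f^{-1}(0)\setminus K$ has
regular values $r_0>r_1>\cdots$ tending to $0$. Put $E=\{r\leq2r_0\}$.
We take $r_0$ and $\eta>0$ so small that
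\begin{equation}\label{inN}
\{(x,t\,df_x):x\in E,\ 0\leq t\leq1+\eta\}\subset N.
\end{equation}
By compactness, there are $0<\delta_j<r_j$ and $\eps_j>0$ such that
$df$ and $dr$ are linearly independent on
$$Y_j=\{|r-r_j|\leq\delta_j,\ |f|\leq\eps_j\}.$$
Let $\chi_j:\RR\to[0,1]$ be smooth, equal to $1$ below $r_j-\delta_j$
and to $0$ above $r_j+\delta_j$. Let $h_j:\RR\to\RR$ be smooth and zero
near $0$, with $h_j(s)=s$ for $|s|\geq\eps_j$ and
$0\leq h_j'\leq1+\eta$. Define
$$f_j=f+\chi_j(r)\,(h_j(f)-f).$$
Then $f_j$ vanishes near $K$ and equals $f$ where $r\geq2r_j$. We have
\begin{equation}\label{dfj}
df_j=A_j\,df+B_j\,dr,
\end{equation}
where $A_j=1-\chi_j(r)+\chi_j(r)h_j'(f)$ lies in $[0,1+\eta]$, and
$B_j=\chi_j'(r)(h_j(f)-f)$ vanishes outside $Y_j$. Since
$|h_0(s)-s|\leq\eps_0$, we can make $f_0-f$ and $B_0\,dr$ as small as
we wish by decreasing $\eps_0$ with $\chi_0$ fixed. By (\ref{inN}), we
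may therefore assume that $f_0$ satisfies (2) and (3).

Let $\lambda_j>0$ be any numbers with $\sum_{j\geq0}\lambda_j=1$. We
claim that $f^*=\sum\lambda_jf_j$ is smooth and has no critical points
on $V\setminus K$. Near any point of $V\setminus K$, all but finitely
many $f_j$ equal $f$ and have $A_j=1$. So $f^*$ is smooth there, and by
(\ref{dfj}), $df^*=A^*df+B^*dr$ with $A^*>0$. If $B^*=0$ at the point,
then $df^*\neq0$ because $df\neq0$. Otherwise the point lies in some
$Y_j$, where $df$ and $dr$ are independent. This proves the claim.

Let $o$ be the midpoint of $K$, which we take as the origin. Choose a
solid ellipsoid $D\subset E$ centered at $o$, containing $K$ in its
interior, on which $f_0=0$. There is a diffeomorphism
$\Theta:V\setminus\{o\}\to V\setminus K$ which is the identity outside
$D$, and such that $\Theta(x)$ approaches $K$ as $x\to o$. To see this,
take a smooth function $\kappa\geq0$ on $D$ with zero set $K$, equal to
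$1$ near $\partial D$. The flows of the vector fields $-x$ and
$-\kappa(x)x$ identify $D\setminus\{o\}$ and $D\setminus K$,
respectively, with $\partial D\times[0,\infty)$. We compose these
identifications.

Each $f_j\circ\Theta$ vanishes near $o$, so it extends smoothly to $V$.
Also, $f_0\circ\Theta=f_0$. Put
$$\tilde f=f_0+\sum_{j\geq1}\lambda_j\,(f_j\circ\Theta-f_0).$$
All terms of the series are smooth and supported in $E$. We choose the
$\lambda_j>0$, $j\geq1$, so small that their sum is less than $1$, the
series converges in $C^\infty$, and $\tilde f$ still satisfies (2) and
(3). With $\lambda_0=1-\sum_{j\geq1}\lambda_j$, we have
$\tilde f=f^*\circ\Theta$ on $V\setminus\{o\}$, so $\tilde f$ has no
critical point there. Finally $d\tilde f_o=0$, because $f_0$ and every
term of the series vanish near $o$.
\end{proof}

\begin{prop}\label{collapse}
Let $L,L'\subset M$ be closed Lagrangian submanifolds. Suppose that an
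open neighborhood $N$ of $W$ is symplectically embedded in $M$, in such
a way that $L$ coincides in $N$ with the zero section and $L'$ with
$\Gamma_f$. Then there is a Hamiltonian $H$, supported in $N$ and with
$\max|H|$ arbitrarily small, such that $L\cap\phi_H^1(L')$ consists of
$(L\cap L')\setminus K$ and one point of $K$.
\end{prop}
\begin{proof}
Take $\tilde f$ as in Lemma \ref{function}, and put
$H(x,\xi)=\chi(x,\xi)(\tilde f(x)-f(x))$. Here $\chi:N\to[0,1]$ has
compact support and equals $1$ near the compact set described in (3).
The flow carries the part of $\Gamma_f$ over $E$ to the part of
$\Gamma_{\tilde f}$ over $E$, and it fixes the rest of $L'$.
\end{proof}

\section{Merging intersection points}\label{sec:merge}

In this section, we show that for $n\geq3$, conditions on areas and
indices suffice to reach the situation of Proposition \ref{collapse}.

\begin{theorem}\label{merge}
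Let $L,L'$ be closed Lagrangian submanifolds of a closed symplectic
manifold $M$ of dimension $2n\geq6$. Suppose that $L\cap L'$ is the
disjoint union of a finite set $Z_0$ and distinct transversal
intersection points $p_1,\dots,p_l$, where $l\geq2$. Suppose that there
are integers $k_1,\dots,k_l\in\{1,\dots,n-1\}$ and strips $w_j$ from
$p_j$ to $p_{j+1}$ with
$$\omega(w_j)=0,\qquad\mu(w_j)=k_{j+1}-k_j\qquad(1\leq j<l).$$
Then for every $\eps>0$ there are Hamiltonian diffeomorphisms
$\psi,\psi'$ with $\psi(L)=L$ and $\|\psi'\|<\eps$, such that
$L\cap\psi'\psi(L')$ consists of $Z_0$ and one more point. Both are
generated by Hamiltonians which vanish near $Z_0$.
\end{theorem}
\begin{remark}
For fixed points of Hamiltonian diffeomorphisms, the corresponding
merging result is due to Jiao and Yuan
\cite[Propositions 2.6 and 2.8]{JY}. In particular, the transport of an
arc in Step 2 below, with its area corrected by a small spiral, appears
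in \cite[Lemma 2.7]{JY}.
\end{remark}
\begin{proof}
We first describe a model. On $\RR^n$, put
$$f(x)=\delta\Big(x_2\prod_{j=1}^l(x_1-j)+\sum_{i=3}^ne_i(x_1)x_i^2\Big),$$
where $\delta>0$. The $e_i$ are smooth functions such that
$e_i(j)=\pm1$ for $j=1,\dots,l$, and exactly $k_j-1$ of
$e_3(j),\dots,e_n(j)$ are negative. This is where we use
$1\leq k_j\leq n-1$. Differentiating with respect to $x_2$, then
$x_3,\dots,x_n$, and then $x_1$, we see that the critical points of $f$
are the points $(j,0,\dots,0)$. They are non-degenerate, of index
$k_j$. The function $f$ vanishes on the segment
$K=[1,l]\times\{0\}$.

Let $\gamma\subset\Gamma_f$ be the arc over $K$, parametrized by
$[1,l]$. The set $W$ of (\ref{W}) is the union of strips
$W_1,\dots,W_{l-1}$ between $K$ and $\gamma$. By (M3), as a strip for
the zero section and $\Gamma_f$, each $W_j$ has area $0$ and index
$k_{j+1}-k_j$.

Since $n\geq3$, there is an embedded arc in $L\setminus Z_0$ which
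passes through $p_1,\dots,p_l$ in this order, and whose $j$-th piece is
homotopic in $L$ to $w_j(\cdot,0)$ with fixed ends. Choose a Weinstein
chart for $L$ near this arc, staying away from $Z_0$, which identifies
the arc with $K$ and $p_j$ with $(j,0,\dots,0)$. Take $\delta$ so small
that $W$ lies in the chart. From now on we regard $W$, and the nearby
part of $\Gamma_f$, as subsets of $M$.

We now move $L'$ in four steps, by Hamiltonian isotopies which fix $L$
pointwise. Such isotopies do not change $L\cap L'$, and they carry
strips to strips with the same area and index. After each step we keep
the names $L'$ and $w_j$.

\smallskip
{\em Step 1. We make $L'=\Gamma_f$ near each $p_j$.} Both submanifolds
are transversal to the zero section at $p_j$. So they are given there
by $x=p_j+\nabla S_1(\xi)$ and $x=p_j+\nabla S_0(\xi)$, respectively,
where $S_i(0)=0$ and $\nabla S_i(0)=0$. Cut off the function
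$S_1(\xi)-S_0(\xi)$ near $p_j$. The resulting Hamiltonian vanishes
along $L$ together with its differential. Its flow therefore fixes $L$,
and its time-one map takes the germ of $L'$ at $p_j$ to that of
$\Gamma_f$.

\smallskip
{\em Step 2. We make $L'$ contain $\gamma$.} Choose an embedded arc
$\gamma':[1,l]\to L'\setminus Z_0$ which agrees with $\gamma$ near the
integers, and whose $j$-th piece is homotopic in $L'$ to $w_j(\cdot,1)$
with fixed ends. After a homotopy, the sides of $w_j$ are the $j$-th
pieces of $K$ and $\gamma'$. Running backwards through the $w_j$ and
then forwards through the $W_j$, we obtain a homotopy $h_t:[1,l]\to M$
from $\gamma'$ to $\gamma$.

Keeping $h_0$, $h_1$ and the points $h_t(j)=p_j$ fixed, we deform this
homotopy so that it is smooth, and stationary near the integers. Since
$3<2n$ and $2+n<2n$, general position allows us to assume also that
each $h_t$ is an embedding which meets $L$ only at the $p_j$. Let
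$\Phi_j(t)$ be the area swept out by the $j$-th piece up to time $t$.
Then $\Phi_j(0)=0$ and $\Phi_j(1)=\omega(W_j)-\omega(w_j)=0$.

We modify $h_t$ so that $\Phi_j$ vanishes identically. Near a point
other than $p_j,p_{j+1}$ in the stationary part of the $j$-th piece,
take a small Darboux chart, disjoint from $L$, which meets every arc
$h_t([1,l])$ exactly in the $x_1$-axis. Let $\varrho$ be a small bump
function. For $|\lambda|,|\lambda'|\leq1$ we may replace the axis by
the embedded arc
$$x_2=\lambda\varrho(x_1)\cos(\Lambda_0x_1),\qquad
\xi_2=\lambda'\varrho(x_1)\sin(\Lambda_0x_1),$$
with the remaining coordinates zero. This changes the swept area by
$C\lambda\lambda'$, where
$|C|=\frac12\Lambda_0\int\varrho^2$. Take the frequency $\Lambda_0$ so
large that $|C|>\max|\Phi_j|$. Now first increase $\lambda$ from $0$ to
$1$ with $\lambda'=0$. Then run the isotopy $h_t$ with $\lambda=1$ and
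$\lambda'=-\Phi_j(t)/C$. Finally decrease $\lambda$ to $0$ with
$\lambda'=0$. Doing this for all $j$ at once gives a new isotopy from
$\gamma'$ to $\gamma$, homotopic to the old one, in which each piece
sweeps out zero area at all times.

For the new isotopy, the one-form
$-\omega(\partial_th_t,\partial_sh_t)\,ds$ has integral zero over each
$[j,j+1]$. So it has a primitive $G_t$ which vanishes near all the
integers. Extend $G_t$ from the arc to a function $H_t$ on $M$,
smoothly in $t$, with $dH_t=-\omega(\partial_th_t,\cdot)$ at the points
of the arc. The prescribed one-jet vanishes near the $p_j$, so $H_t$
can be taken with compact support in $M\setminus L$. Its flow satisfies
$\phi_H^t\circ\gamma'=h_t$.

After applying $\phi_H^1$, we have $\gamma\subset L'$, and still
$L'=\Gamma_f$ near the $p_j$. The new $w_j$ is homotopic, relative to
its boundary, to the old $w_j$ followed by the trace of $h_t$. Hence it
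is homotopic to $W_j$.

\smallskip
{\em Step 3. We make $L'=\Gamma_f$ near $\gamma$.} Now $W_j$ is a strip
both for $(L,L')$ and for $(L,\Gamma_f)$, and in both cases its index
is $k_{j+1}-k_j$. Near $\gamma$ we use the Darboux coordinates $x$ and
$\xi'=\xi-df_x$. In them, $\Gamma_f$ is the zero section and $\gamma$
lies on the $x_1$-axis. Write $v=(x_2,\dots,x_n,\xi'_2,\dots,\xi'_n)$.
Along $\gamma$ we have
$$TL'=\RR\,\partial_{x_1}\oplus\Pi(x_1),$$
where $\Pi(x_1)$ is a Lagrangian subspace of the $v$-space, equal to
$\RR^{n-1}\times\{0\}$ near the integers. By (M4), the loop
$\Pi|_{[j,j+1]}$ has Maslov index zero, so it is contractible. Lifting
the contractions, we get matrices $A_t(x_1)\in Sp(2n-2,\RR)$ with
$A_1(x_1)\Pi(x_1)=\RR^{n-1}\times\{0\}$, which equal the identity for
$t=0$ and for $x_1$ near the integers.

Let $H_t(x_1,v)$ be the quadratic form in $v$ which generates the path
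$t\mapsto A_t(x_1)$. Cut it off near $\gamma$, so that its support
misses $L$. Its flow fixes $\gamma$, and the differential along
$\gamma$ is $\mathrm{id}\oplus A_t(x_1)$. After this isotopy, $L'$ is
tangent to $\Gamma_f$ along $\gamma$.

Hence $L'$ is given near $\gamma$ by $\xi'=dS_x$, where $dS=0$ along
$K$. We normalize $S$ to be zero on $K$. Then $S$ vanishes identically
near the $p_j$. Cut off $-S(x)$ near $\gamma$, again with support
disjoint from $L$. Its flow fixes $\gamma$, and its time-one map takes
the germ of $L'$ along $\gamma$ to that of $\Gamma_f$.

\smallskip
{\em Step 4. We make $L'\cap W=\gamma$.} We have
$\Gamma_f\cap W=\gamma$ and $L'\cap K=\{p_1,\dots,p_l\}$. So by Step 3,
$(L'\cap W)\setminus\gamma$ is a compact subset of the surface
$W\setminus(K\cup\gamma)$. Since $n+2<2n$, a generic small Hamiltonian
perturbation, supported near this subset and away from $L\cup\gamma$,
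removes it.

\smallskip
Let $\psi$ be the composition of all these isotopies. The resulting
$L'$ agrees with $\Gamma_f$ near $\gamma$, and neither of them meets
$W\setminus\gamma$. So they agree in a neighborhood $N$ of $W$, which
we take inside the Weinstein chart. Proposition \ref{collapse} now
provides $\psi'$.
\end{proof}

General position is not available when $n=2$. In that case we find the
sets $W$ directly on the sphere $S$. The existence of an example with
two points in $\CP^2$ is due to Gong \cite{G2}. What we add here is the
optimal bound on its energy.

\begin{prop}\label{dimtwo}
For every $\eps>0$ there is a Hamiltonian diffeomorphism $\phi$ of
$\CP^2$ with $\|\phi\|<1+\eps$ and $\#(T^2\cap\phi(T^2))=2$.
\end{prop}
\begin{proof}
We use the notation of the proof of Proposition \ref{flow}, with
$B=1/2$. We have $\|\phi_F^{1/2}\|\leq1$. The torus
$L'=\phi_F^{1/2}(T^2)$ consists of the configurations with one point on
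each of the circles $C_i'=\sigma_{1/2}(C_i)$. Let $y_-$ and $y_+$ be
the minimum and the maximum point of $u$. The four points of
$T^2\cap L'$ have coordinates $(y_1,y_2)\in\{y_-,y_+\}^2$.

Let $D_i^\pm$ be the closed bigon between $C_i$ and $C_i'$ over the arc
$\{\pm u'\geq0\}$. Let $D_2^*$ be the closure of the complement of
$D_2^+$ in the disc above $C_2$. It is a bigon bounded by the arc of
$C_2$ over $\{u'\leq0\}$ and the arc of $C_2'$ over $\{u'\geq0\}$. All
these bigons have area $1/2$.

Near each bigon there are cotangent coordinates in which $C_i$ is the
zero section and $C_i'=\Gamma_{f_i}$, and the bigon is the region
between them. For $D_i^\pm$ we take $f_i=u/2$. For $D_2^*$, choose an
orientation preserving diffeomorphism of a neighborhood onto a
neighborhood of $D_2^+$, which takes $D_2^*$ to $D_2^+$, $C_2$ to
$C_2$, and $C_2'$ to $C_2'$. As the areas agree, the difference of the
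two area forms has a primitive whose pull-backs to both curves vanish.
So Moser's method makes the diffeomorphism symplectic while preserving
the curves. The boundary orientation of $D_2^+$ runs along $C_2$ from
$y_-$ to $y_+$, and that of $D_2^*$ runs from $y_+$ to $y_-$. Hence for
$D_2^*$, the function $f_2$ has the value $1/2$ at the corner $y_-$ and
the value $0$ at the corner $y_+$.

Consider the products $D_1^+\times D_2^*$ and $D_1^-\times D_2^+$. By
(\ref{triangular}), in each of them the second factor is disjoint from
the first factor and from $C_1\cup C_1'$. So they are compact subsets
of $\Conf(S)$, and near them the two tori are $C_1\times C_2$ and
$C_1'\times C_2'$. We take the set $U$ in the construction of $F$ large
enough to contain both products.

Near each product, $L'$ is thus the graph of $df$, where $f=f_1+f_2$.
In a suitable base coordinate $t_i$, each bigon lies over $[0,1]$ and
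$f_i=(1-\cos\pi t_i)/4$. Then $f=1/2$ on the diagonal
$K=\{t_1+t_2=1\}$ of the unit square. The only critical points of $f$
near $K$ are the two ends of $K$. These are $(y_-,y_-)$ and $(y_+,y_+)$
for the first product, and $(y_-,y_+)$ and $(y_+,y_-)$ for the second.

The two sets $W$ given by (\ref{W}) lie in the respective products.
They are disjoint, because $D_1^+$ and $D_1^-$ share only their
corners, and a point of $W$ whose first component is a corner is an end
of $K$. Applying Proposition \ref{collapse} to both sets finishes the
proof.
\end{proof}

\section{Computation of the minimal energy}\label{sec:main}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $n\geq1$, and let $Z\subset T^n$ be a finite set with $m$ elements.
There is a Hamiltonian diffeomorphism $\phi$ of $\CP^n$ with
$T^n\cap\phi(T^n)=Z$ if and only if $m\geq2$. In this case, the infimum
of $\|\phi\|$ over all such $\phi$ is $\lfloor n/m\rfloor$.
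\end{theorem}
\begin{proof}
By Proposition \ref{lower}, we only have to construct examples for
$m\geq2$. If $n=1$, then $Z$ is the critical set of a smooth function
on the circle, and we use the graph of a small multiple of its
differential.

Let $n\geq2$. Any two subsets of $T^n$ with $m$ elements are related by
an isotopy of $T^n$, which extends to a Hamiltonian isotopy of $\CP^n$.
Conjugation by its time-one map preserves the Hofer norm. So it is
enough to find examples with exactly $m$ intersection points.

Suppose first that $m\geq n+1$. By Takens \cite{T}, a closed connected
$n$-manifold carries a smooth function with at most $n+1$ critical
points. Applying Lemma \ref{function} with $K$ a regular point adds one
critical point. So there is a function on $T^n$ with exactly $m$
critical points. Its small multiples give examples of arbitrarily small
norm.

The case $m=n=2$ is Proposition \ref{dimtwo}. It remains to treat
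$n\geq3$ and $2\leq m\leq n$. Let $0<\eps<1/m$. For $0\leq k\leq n$,
write $k=q(k)m+r(k)$ with $0\leq r(k)<m$, and put
$$c_k=q(k)+\eps\,r(k).$$
Each difference $c_k-c_{k-1}$ is $\eps$ or $1-(m-1)\eps$, so it lies in
$(0,1)$. Theorem \ref{actions} gives a torus $L'$ with
$$d(T^n,L')\leq c_n\leq\lfloor n/m\rfloor+m\eps.$$
Divide the $2^n$ points of $T^n\cap L'$ into $m$ non-empty classes,
according to the residue of the label modulo $m$.

Take two points of the same class, with labels $k$ and $k'$, and put
$j=q(k')-q(k)$. They are joined by a strip of area $j$ and index $jm$.
Attaching a disc of class $-j\beta_0$, we obtain by (M2) a strip of
area $0$ and index
$$j(m-2)=\kappa(k')-\kappa(k),\qquad\text{where }\ \kappa(k)=1+q(k)(m-2).$$
We claim that $1\leq\kappa(k)\leq n-1$. This is clear if $q(k)=0$. If
$q(k)\geq1$, then
$$0\leq q(k)(m-2)\leq k-2q(k)\leq n-2.$$
Thus every class with more than one point satisfies the hypotheses of
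Theorem \ref{merge}.

We apply that theorem to these classes one after another. At each stage
the Hamiltonians vanish near the points of the other classes. Those
points therefore remain transversal if they have not yet been merged.
A strip between two of them, extended by the trace of its side on $L'$,
keeps its index by (M1). It also keeps its area, because the area of
the trace is the time integral of the difference between the values of
the Hamiltonian at the two ends. So the hypotheses persist for the
remaining classes.

In the end we obtain a torus $L''$ which meets $T^n$ in exactly $m$
points. By (\ref{cost}),
$d(T^n,L'')\leq\lfloor n/m\rfloor+2m\eps$. Since $\eps$ is arbitrarily
small, the theorem follows.
\end{proof}

\begin{cor}
Let $E>0$ and $k=\lceil E\rceil$. Then
$$\min_{\|\phi\|<E}\#\big(T^n\cap\phi(T^n)\big)
=\max\Big\{2,\Big\lceil\frac{n+1}{k}\Big\rceil\Big\}.$$
In particular, the minimum over all Hamiltonian diffeomorphisms is $2$
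for every $n\geq1$.
\end{cor}
\begin{proof}
By Theorem \ref{main}, a finite number $m$ occurs with $\|\phi\|<E$ if
and only if $m\geq2$ and $\lfloor n/m\rfloor\leq k-1$. The last
inequality is equivalent to $km\geq n+1$.
\end{proof}

\section{Products of projective spaces}

In this section, we extend the result to
$M=\CP^{n_1}\times\cdots\times\CP^{n_e}$, where a line in $\CP^{n_i}$
has area $n_i+1$. Let $L=T^{n_1}\times\cdots\times T^{n_e}$ and
$n=n_1+\cdots+n_e$.

\begin{theorem}\label{products}
Theorem \ref{main} holds with $(\CP^n,T^n)$ replaced by $(M,L)$.
\end{theorem}
\begin{remark}
For $M=(S^2)^n$, the torus $L$ is the fixed set of an anti-symplectic
involution. So in every dimension there is a real Lagrangian
submanifold, with total Betti number $2^n$, which meets a Hamiltonian
image of itself in two points. The case $n=2$ is the counterexample of
\cite{G2} to the degenerate Arnold--Givental conjecture.
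\end{remark}
\begin{proof}
The torus $L$ is monotone with minimal Maslov number $2$, and its discs
of Maslov index $2$ have area $1$. By the K\"unneth formula, it is wide
and the standard basis of $H_{n-1}(L)$ satisfies (\ref{clifford}).
Hence the proof of Proposition \ref{lower} applies.

Let $F$ be the sum of the functions given by Proposition \ref{flow} on
the factors, for a common $B$. Its flow is the product of the flows, so
$F$ has properties (1) and (2) of that proposition for $(M,L)$. These
are the only properties used in the proof of Theorem \ref{actions}.
Therefore the proof of Theorem \ref{main} goes through, once we have
Proposition \ref{dimtwo} for $\CP^1\times\CP^1$. In that case $C_1$ and
$C_2$ lie on different spheres, each constructed as in Proposition
\ref{flow} with $n=1$. The two tori are then globally the products
$C_1\times C_2$ and $C_1'\times C_2'$, and the argument with
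$D_1^+\times D_2^*$ and $D_1^-\times D_2^+$ applies without change.
\end{proof}

\end{document}
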